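\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{question}[thm]{Question}

\newcommand{\K}{\mathfrak{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\oS}{\mathscr{S}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\goodp}{\text{good}^+}

\title{Good frames and superlimits from stability in a single cardinal}
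\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be any infinite cardinal. We consider abstract elementary classes that are categorical and stable in $\lambda$ and have amalgamation and no maximal models in $\lambda$. We prove in ZFC that if types over models of size $\lambda$ are determined by their restrictions to smaller sets, then such a class has a type-full good $\lambda$-frame and a superlimit model of cardinality $\lambda^+$. The case $\lambda=\aleph_0$ is due to Shelah and Vasey. When $\lambda^{\aleph_0}>\lambda$ and finite sets determine types, joint embedding can replace categoricity in the construction of the superlimit. Examples show that there need not be a model of cardinality $\lambda^{+3}$, and that both conclusions can fail without the hypothesis on types when $\lambda^{\aleph_0}=\lambda$.
\end{abstract}

\maketitle

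\section{Introduction}

\subsection{Motivation}

Shelah's book \cite{Sh09} offers two local substitutes for superstability in an abstract elementary class (AEC). One is a \emph{good $\lambda$-frame}, a notion of nonforking for types over models of size $\lambda$. The other is a \emph{superlimit model}, a universal, nonmaximal model whose isomorphism type is preserved by unions of chains. To study a class one cardinal at a time, one wants to obtain these objects from hypotheses that mention a single cardinal. Shelah and Vasey did so for countable models.

\begin{fact}[{\cite[Theorem 1.2]{SV18}}]\label{sv}
Suppose that $\LS(\K)=\aleph_0$ and that, in $\aleph_0$, the AEC $\K$ is categorical and stable and has amalgamation and no maximal models. If types of finite tuples over countable models are determined by their finite restrictions, then $\K$ has a good $\aleph_0$-frame and a superlimit model of cardinality $\aleph_1$.
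\end{fact}

Their proof depends on countability. It bases every type on a finite set, and it obtains symmetry from a chain of models indexed by the rationals, using Scott sentences and $2^{\aleph_0}>\aleph_0$.

Less is known at an uncountable $\lambda$. The closest result is due to Vasey \cite[12.1]{Va18}. From categoricity, stability, amalgamation and no maximal models in $\lambda$, together with a form of tameness, he derives $\lambda$-superstability (a local character property of splitting) and a model of size $\lambda^{++}$. Mazari-Armida, Vasey and Yang \cite{MVY} obtain such a model with continuity of splitting in place of categoricity and tameness. Neither result gives a good $\lambda$-frame or a superlimit in $\lambda^+$. The constructions of these objects that we know of use more. Frames are built from hypotheses in other cardinals in \cite{Va16,VV17}, and from symmetry and uniqueness triples in \cite{Va19}. Unions of chains of saturated models are shown to be saturated using a monster model in \cite{BV17}, and using superstability in two successive cardinals and symmetry in \cite{Van16}.

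\subsection{Main results}

We show that Fact \ref{sv} holds at every infinite cardinal. Following \cite{SV18}, call $\K$ \emph{very nicely stable in $\lambda$} if $\LS(\K)\le\lambda$, $\K$ is stable in $\lambda$, and $\K_\lambda$ is nonempty and has amalgamation, joint embedding and no maximal models. Call $\K$ \emph{$(<\kappa,\lambda)$-local} if distinct $1$-types over a model of size $\lambda$ differ on a subset of size less than $\kappa$. This is a form of the tameness of Grossberg and VanDieren \cite{GV06}.

\begin{thm}[Theorems \ref{sl-thm} and \ref{frame-thm}]\label{main}
Let $\K$ be very nicely stable in $\lambda$.
\begin{enumerate}
\item If $\K$ is categorical in $\lambda$ and $(<\lambda,\lambda)$-local, then it has a type-full $\goodp$ $\lambda$-frame and a superlimit model of cardinality $\lambda^+$.
\item If $\lambda^{\aleph_0}>\lambda$ and $\K$ is $(<\aleph_0,\lambda)$-local, then it has a superlimit model of cardinality $\lambda^+$.
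\end{enumerate}
\end{thm}

In (1) there is no assumption on cardinal arithmetic, $\lambda$ may be singular, and the size of the sets that separate types need not be bounded below $\lambda$. Nothing is assumed about models of any other cardinality. Locality is required only for $1$-types, so the hypothesis is weaker than that of Fact \ref{sv} also at $\aleph_0$. Part (2) is an uncountable counterpart of \cite[Corollary 5.9]{SV18}.

Very nice stability is necessary for the existence of a good $\lambda$-frame (see \cite[II.4.2]{Sh09} for stability). Our second theorem shows that several other natural strengthenings of Theorem \ref{main} are false.

\begin{thm}[Theorems \ref{bound-thm} and \ref{nonlocal-thm}]\label{limits}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item Some AEC satisfying the hypotheses of Theorem \ref{main}(1) has no model of size $\lambda^{+3}$, hence no good $\lambda^+$-frame and no superlimit in $\lambda^{++}$. It can be taken categorical in $\lambda^+$, with types of finite tuples over models of size $\lambda$ determined by their finite restrictions.
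\item If $\lambda^{\aleph_0}=\lambda$, then some AEC is very nicely stable and categorical in $\lambda$, but has neither a good $\lambda$-frame nor a superlimit in $\lambda^+$.
\end{enumerate}
\end{thm}

A familiar example, recalled in Theorem \ref{nonlocal-thm}, shows that Theorem \ref{main}(2) fails at every $\lambda=\lambda^{\aleph_0}$. Its range of cardinals is therefore exact. We have not settled the following.

\begin{question}
Suppose $\aleph_0<\lambda<\lambda^{\aleph_0}$. Does every AEC that is very nicely stable and categorical in $\lambda$ have a good $\lambda$-frame?
\end{question}

\subsection{Notes}

Section \ref{prelim} fixes notation. Section \ref{global} constructs nonforking extensions. Section \ref{sl} proves the main technical result, a convergence theorem for independent sequences over sets of size less than $\lambda$, and deduces the existence of the superlimit. Section \ref{frame} uses convergence again to obtain local character for arbitrary chains, and builds the frame. Section \ref{examples} contains the examples.

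Several ingredients come from earlier work. Splitting in AECs is due to Shelah \cite{Sh99}, and Lemma \ref{weak} is a version of \cite[I.4.10, I.4.12]{Van06}. The first half of Section \ref{global} overlaps with \cite[12.1]{Va18}. Uniqueness of nonforking extensions in superstable AECs is due to Vasey \cite{Va17}. The arrays in Section \ref{sl} are modeled on those of \cite[\S II.4]{Sh09}, and the idea of controlling all extensions by building one universal extension out of nonforking ones appears in Jarden \cite{Ja16}. Coding by torsors goes back to Hart and Shelah \cite{HS90}, and free sets are used to bound the size of models in \cite{BKL17}.

\section{Preliminaries}\label{prelim}

We use the basic theory of AECs as in \cite{Ba09,Sh09}. The order of $\K$ is written $\le$, and $\oS(M)$ is the set of orbital (Galois) $1$-types over $M$. For $M\le N$ in $\K_\lambda$, $N$ is \emph{universal over} $M$ if every extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. A \emph{universal chain} is an increasing sequence $\seq{M_i:i<\delta}$ in $\K_\lambda$ of limit length, not necessarily continuous, with each $M_{i+1}$ universal over $M_i$. A model of size $\lambda^+$ is \emph{saturated} if it realizes all types over its submodels of size $\lambda$.

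\begin{fact}[{\cite[II.1.14, II.1.16]{Sh09}, \cite[Chapters 8 and 11]{Ba09}}]\label{basic}
Let $\K$ be very nicely stable in $\lambda$.
\begin{enumerate}
\item Every $M\in\K_\lambda$ has a universal extension.
\item Up to isomorphism there is exactly one saturated $\C\in\K_{\lambda^+}$, and every member of $\K_{\lambda^+}$ embeds into it. If $M\le\C$ and $M\le N$ with $M,N\in\K_\lambda$, then $N$ embeds into $\C$ over $M$. Isomorphisms between submodels of $\C$ of size $\lambda$ extend to automorphisms of $\C$.
\item An increasing $\omega$-sequence of types over an increasing chain in $\K_\lambda$ has a common extension to the union.
\end{enumerate}
\end{fact}

Through Section \ref{frame} we work in $\C$, and a \emph{model} is an $M\le\C$ of size $\lambda$ unless stated otherwise. A set or sequence is \emph{small} if it has size less than $\lambda$. We write $\bb\equiv_A\bc$ if some element of $\Aut(\C/A)$ maps $\bb$ to $\bc$, and omit $A$ when it is empty. Types over sets of size at most $\lambda$ are the classes of this relation. In other words, they are computed in $\K_\lambda$. Computing them in all of $\K$ would only make locality a stronger assumption.

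A \emph{global type} $\bp$ is a family of types $\bp\rest M\in\oS(M)$, one for each model $M$, that is compatible with restriction. It has a well-defined restriction to each set of size at most $\lambda$. It is \emph{$M$-invariant} if $\Aut(\C/M)$ fixes it, and \emph{invariant} if this holds for some model $M$. We will often use the following observation.
\begin{itemize}
\item[(E)] If $\bp$ is $M$-invariant, $M\subseteq A\subseteq N$ and $b\models\bp\rest A$, then $b\models\bp\rest\sigma N$ for some $\sigma\in\Aut(\C/A)$.
\end{itemize}
Indeed, let $\sigma$ send a realization of $\bp\rest N$ to $b$.

A member of $\K_\mu$ is \emph{superlimit} if it is universal in $\K_\mu$, is not maximal, and is isomorphic to the union of every increasing chain of its copies of limit length less than $\mu^+$. Taking such a chain of length $\mu^+$ gives a model of size $\mu^+$. So does a good frame in the predecessor of $\mu$ \cite[II.4.13]{Sh09}.

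Let $\K$ be very nicely stable in $\lambda$. A \emph{type-full good $\lambda$-frame} on $\K$ is an invariant, monotone and transitive relation ``$p\in\oS(N)$ does not fork over $M$'', for $M\le N$ in $\K_\lambda$ and $p$ nonalgebraic, with these properties.
\begin{itemize}
\item Each nonalgebraic type has a unique nonforking extension to each larger model.
\item Local character: a nonalgebraic type over the union of an increasing continuous chain of limit length less than $\lambda^+$ does not fork over some member of the chain.
\item Continuity: an increasing sequence of nonalgebraic types along such a chain has a nonalgebraic extension to the union. It does not fork over the first model if none of the given types does.
\item Symmetry: if $b\in N\setminus M$ and $\tp(a/N)$ does not fork over $M$, then $\tp(b/N')$ does not fork over $M$ for some $N'\ge M$ containing $a$.
\end{itemize}
In a general good frame these axioms are imposed only on a class of \emph{basic} types, one of which is realized in each proper extension; see \cite[Definition 2.7]{SV18}. A frame \emph{fails to be $\goodp$} if there are increasing continuous chains $M_i\le N_i$ $(i<\lambda^+)$ in $\K_\lambda$ with $\bigcup_iM_i$ saturated, a basic $p\in\oS(M_0)$, and $a_{i+1}\in M_{i+2}$ such that each $\tp(a_{i+1}/M_{i+1})$ is a nonforking extension of $p$ while each $\tp(a_{i+1}/N_0)$ forks over $M_0$.

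\section{Nonforking global types}\label{global}

The goal of this section is to extend types canonically to invariant global types. Here and in the next section we assume:

\begin{hypothesis}\label{hyp}
$\K$ is very nicely stable in $\lambda$, and one of the following holds.
\begin{itemize}
\item[(A)] $\K$ is categorical in $\lambda$ and $(<\lambda,\lambda)$-local.
\item[(B)] $\lambda^{\aleph_0}>\lambda$ and $\K$ is $(<\aleph_0,\lambda)$-local.
\end{itemize}
\end{hypothesis}

Under (A), every model is the union of a continuous universal chain of any prescribed limit length less than $\lambda^+$.

\begin{defin}
Let $M\le N$. The type $\tp(a/N)$ \emph{splits over $M$} if there are small sequences $\bb,\bc$ from $N$ with $\bb\equiv_M\bc$ and $a\bb\not\equiv a\bc$. We call $(\bb,\bc)$ a \emph{witness} over $M$.
\end{defin}

The restrictions of an $M$-invariant global type do not split over $M$. Conversely:

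\begin{lem}\label{weak}
Suppose $M_1$ is universal over $M_0$ and $p\in\oS(M_1)$ does not split over $M_0$. Then $p$ extends to an $M_0$-invariant global type $\bp$. For $N\ge M_1$, the only extension of $p$ to $N$ that does not split over $M_0$ is $\bp\rest N$.
\end{lem}
\begin{proof}
Let $a\models p$. Given $N\ge M_0$, choose $f\in\Aut(\C/M_0)$ with $fN\le M_1$, and put $\bp\rest N=\tp(f^{-1}a/N)$. If $g$ is another choice and $\bb$ is a small sequence from $N$, then
\[ f^{-1}(a)\bb\equiv af(\bb)\equiv ag(\bb)\equiv g^{-1}(a)\bb. \]
By locality the definition does not depend on $f$. It therefore gives an $M_0$-invariant global type extending $p$. If $N\ge M_1$ and $\tp(a/N)$ does not split over $M_0$, then $a\bb\equiv af(\bb)\equiv f^{-1}(a)\bb$ for all small $\bb$ from $N$. Hence $\tp(a/N)=\bp\rest N$.
\end{proof}

\begin{lem}\label{bounded}
Assume (A). Let $\theta<\lambda$ be an infinite regular cardinal, let $\mu<\lambda$, and let $M$ be the union of an increasing chain of models $\seq{M_i:i<\theta}$. For each $p\in\oS(M)$ there is $i<\theta$ such that $p$ has no witness of length at most $\mu$ over $M_i$.
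\end{lem}
\begin{proof}
Otherwise choose such a witness $(\bb_i,\bc_i)$ for each $i$. Write $M$ as the union of a universal chain of length $(\mu+\theta)^+$. Some member of this chain contains all the witnesses, and the restriction of $p$ to that member is realized by some $a\in M$. If $a\in M_i$, then $a\bb_i\equiv a\bc_i$, a contradiction.
\end{proof}

\begin{lem}\label{chain}
Let $M$ be the union of a universal chain $\seq{M_i:i<\delta}$ with $\delta<\lambda^+$. Two types over $M$ that agree on every $M_i$ are equal.
\end{lem}
\begin{proof}
We may assume that $\delta$ is a regular cardinal. If (B) holds or $\delta=\lambda$, the result is immediate from locality. So assume (A) and $\delta<\lambda$. Let $a,a'$ realize the two types and let $\bb$ be a small sequence from $M$. By Lemma \ref{bounded}, there is $i$ such that neither type has a witness of the length of $\bb$ over $M_i$. Take $\bc$ in $M_{i+1}$ with $\bc\equiv_{M_i}\bb$. Then $a\bb\equiv a\bc\equiv a'\bc\equiv a'\bb$, and locality applies.
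\end{proof}

A \emph{splitting chain} consists of a universal chain $\seq{M_n:n<\omega}$ and an increasing sequence of types $p_n\in\oS(M_n)$ such that each $p_{n+1}$ splits over $M_n$.

\begin{lem}\label{nosplit}
There are no splitting chains.
\end{lem}
\begin{proof}
Suppose first that $\lambda^{\aleph_0}=\lambda$. Then (A) holds and $\lambda$ has uncountable cofinality, so the lengths of chosen witnesses along a splitting chain are bounded below $\lambda$. A common extension of the $p_n$ contradicts Lemma \ref{bounded}.

Now suppose $\lambda^{\aleph_0}>\lambda$. Call a type \emph{deep} if it is the first term of a splitting chain. Conjugates of deep types are deep, and so are their restrictions to smaller models. A deep type has a deep extension to each larger model: embed that model into $M_1$ over $M_0$ and pull back $p_1$.

\underline{Claim}: If $\seq{M_n,p_n:n<\omega}$ is a splitting chain, then $p_0$ has $\lambda$ deep extensions to $M_1$.

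\underline{Proof of Claim}: For $N\ge M_0$, let $D(N)$ be the set of deep extensions of $p_0$ to $N$, and suppose $\mu=|D(M_1)|<\lambda$. The restriction maps between these sets are onto and $M_1$ is universal over $M_0$, so $|D(N)|\le\mu$ for all $N$. Choose an infinite regular $\theta$ with $\mu<\theta\le\lambda$, and let $N$ be the union of a universal chain of length $\theta$ above $M_0$. By Lemma \ref{chain}, the members of $D(N)$ have distinct restrictions to some member $L$ of this chain. Since $N$ is universal over $L$, the members of $D(N')$ have distinct restrictions to $L$ for every $N'\ge L$. After conjugating over $M_0$, we may assume $L\le M_1$. Then $p_1$ has exactly one deep extension to each model above $M_1$. These extensions form an $M_1$-invariant global type extending $p_2$. But $p_2$ splits over $M_1$. $\dagger_{\text{Claim}}$

If there is a deep type, the claim gives a tree of deep types indexed by ${}^{<\omega}\lambda$, increasing along branches, in which the immediate successors of each node are distinct types over one model. A single model contains all their domains. Every branch is realized, by Fact \ref{basic}(3), so there are $\lambda^{\aleph_0}>\lambda$ types over this model. This contradicts stability.
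\end{proof}

\begin{defin}
A global type $\bp$ is \emph{based on} $M$ if $\bp$ is $M_0$-invariant for some $M_0$ over which $M$ is universal. For invariant global types, write $\bq\prec\bp$ if $\bq\ne\bp$ and they agree on some model on which $\bp$ is based.
\end{defin}

If $\bp$ is based on $M$, then it is based on every larger model. If moreover $\bp\rest M$ is nonalgebraic, then so is every $\bp\rest N$, because $N$ can be moved into $M$ by an automorphism fixing $\bp$.

\begin{lem}\label{lc}
If $M$ is the union of a universal chain $\seq{M_i:i<\delta}$ with $\delta<\lambda^+$, then every $p\in\oS(M)$ extends to a global type based on some $M_i$.
\end{lem}
\begin{proof}
By Lemma \ref{nosplit}, there is $i$ such that $p\rest M_j$ does not split over $M_i$ for any $j>i$. Lemma \ref{weak} gives an $M_i$-invariant $\bp$ that agrees with $p$ on each $M_j$. It is based on $M_{i+1}$, and it extends $p$ by Lemma \ref{chain}.
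\end{proof}

\begin{lem}\label{wf}
The relation $\prec$ is well-founded. Two global types that are based on $M$ and agree on $M$ are equal. In particular, at most $\lambda$ global types are based on $M$.
\end{lem}
\begin{proof}
Suppose $\bp_0\succ\bp_1\succ\cdots$. We choose conjugates $\bq_n$ of $\bp_n$ and models $L_n$ such that $\bq_n$ is $L_n$-invariant, starting with $\bq_0=\bp_0$. Given $\bq_n$ and $L_n$, some conjugate $\mathbf r$ of $\bp_{n+1}$ satisfies $\mathbf r\prec\bq_n$. Say they agree on $M$, where $M$ is universal over $M_0$ and $\bq_n$ is $M_0$-invariant. Let $N$ be universal over $L_n$, and take $\sigma\in\Aut(\C/M_0)$ with $N\le\sigma M$. Then $\bq_{n+1}=\sigma\mathbf r$ is different from $\bq_n$ but agrees with it on $N$. Choose $L_{n+1}\ge N$ on which they differ and over which $\bq_{n+1}$ is invariant. By Lemma \ref{weak}, $\bq_{n+1}\rest L_{n+1}$ splits over $L_n$. Thus the types $\bq_n\rest L_n$ form a splitting chain, a contradiction.

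If distinct $\bp,\bq$ are based on $M$ and agree on $M$, then $\bp\prec\bq\prec\bp$, which is impossible. The last assertion follows by stability.
\end{proof}

\section{Building a superlimit}\label{sl}

Hypothesis \ref{hyp} remains in force. We prove symmetry, then convergence of independent sequences, and then that $\C$ is superlimit.

\begin{lem}\label{long}
If $\bq$ is based on $M_0$ and $b\models\bq\rest M_0$, then there is a continuous universal chain $\seq{M_i:i<\lambda^+}$ with $b\models\bq\rest M_i$ for all $i$.
\end{lem}
\begin{proof}
Use (E) at successor steps and Lemma \ref{chain} at limit steps.
\end{proof}

\begin{lem}[Symmetry]\label{sym}
Let $\bp,\bq$ be $M$-invariant. If $a\models\bp\rest M$ and $b\models\bq\rest Ma$, then $a\models\bp\rest Mb$.
\end{lem}
\begin{proof}
Fix $M$. For arbitrary invariant $\bp,\bq$, choose $N\ge M$ over which both are invariant. Let $\ell(\bp,\bq)=\tp(ab/M)$, where $a\models\bp\rest N$ and $b\models\bq\rest Na$. Let $r(\bp,\bq)=\tp(ab/M)$, where instead $b\models\bq\rest N$ and $a\models\bp\rest Nb$. Neither depends on the choices made. It suffices to show that $\ell=r$. If not, choose $\bp$ to be $\prec$-minimal such that $\ell(\bp,\bq)\ne r(\bp,\bq)$ for some $\bq$.

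Let both types be based on $M_0\ge M$. By Lemma \ref{long}, there are a universal chain $\seq{M_i:i<\lambda^+}$ and an element $b^*$ realizing every $\bq\rest M_i$. Choose $a_i,b_i\in M_{i+1}$ realizing $\bp\rest M_i$ and $\bq\rest M_i$ respectively. Write $\C$ as the union of a continuous universal chain $\seq{N_i:i<\lambda^+}$ with $M_0b^*\subseteq N_0$. By Lemmas \ref{lc} and \ref{wf} and Fodor's lemma, there are $j<\lambda^+$, global types $\bp',\bq'$ based on $N_j$, and a stationary set $S$ above $j$ such that
\[ a_i\models\bp'\rest N_i\quad\text{and}\quad b_i\models\bq'\rest N_i\qquad(i\in S). \]
Take $i<k$ in $S$ with $a_i,b_i\in N_k$. Then
\[ \ell(\bp',\bq')=\tp(a_ib_k/M)=\ell(\bp,\bq),\qquad r(\bp',\bq')=\tp(a_kb_i/M)=r(\bp,\bq). \]
Also $\bp'\rest M_0=\bp\rest M_0$, so minimality forces $\bp'=\bp$. Hence $a_i\models\bp\rest M_0b^*$, and $\tp(a_ib^*/M)=r(\bp,\bq)$. But $b^*\models\bq\rest M_0a_i$, so the same type equals $\ell(\bp,\bq)$, a contradiction.
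\end{proof}

\begin{defin}
Let $\kappa\le\lambda$ be an infinite regular cardinal. A \emph{tower} of length $\kappa$ is a sequence $\seq{M_\xi,a_\xi,\bp_\xi:\xi<\kappa}$ in which the models $M_\xi$ increase (not necessarily continuously), $\bp_\xi$ is based on $M_\xi$, and $a_\xi\in M_{\xi+1}$ realizes $\bp_\xi\rest M_\xi$. An \emph{enlargement} is a tower $\seq{N_\xi,a_\xi,\bp_\xi:\xi<\kappa}$ with each $N_\xi$ universal over $M_\xi$.
\end{defin}

\begin{lem}\label{enlarge}
Every tower has an enlargement whose models form a universal chain. If the $M_\xi$ already form a universal chain and $q\in\oS(\bigcup_\xi M_\xi)$, we can also arrange that $\bigcup_\xi N_\xi$ realizes $q$.
\end{lem}
\begin{proof}
We choose $f_\xi\in\Aut(\C)$ and models $N'_\xi$ by induction so that:
\begin{enumerate}
\item $f_\xi$ agrees with $f_\zeta$ on $M_\zeta$ for $\zeta<\xi$;
\item $N'_\xi$ is universal over a model containing $f_\xi M_\xi$ and all earlier $N'_\zeta$;
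\item $f_{\xi+1}(a_\xi)\models f_\xi(\bp_\xi)\rest N'_\xi$.
\end{enumerate}
At a successor step, choose $a'\models f_\xi(\bp_\xi)\rest N'_\xi$. Since $a'$ and $f_\xi(a_\xi)$ have the same type over $f_\xi M_\xi$, we can take $f_{\xi+1}(a_\xi)=a'$. At a limit step, extend the union of the maps $f_\zeta\rest M_\zeta$ to an automorphism. At the end, let $f$ be an automorphism extending every $f_\xi\rest M_\xi$. Then $f(\bp_\xi)=f_\xi(\bp_\xi)$ by invariance, and $N_\xi=f^{-1}N'_\xi$ is as required.

For the second assertion, use Lemma \ref{lc} to extend $q$ to a global type $\bq$ based on some $M_{\xi_0}$. At stage $\xi_0$, put $\bq^*=f_{\xi_0}(\bq)$ and choose $b\in N'_{\xi_0}$ realizing $\bq^*\rest f_{\xi_0}M_{\xi_0}$. From then on we also require
\[ b\models\bq^*\rest f_\xi M_\xi. \]
At a successor step we have $b\in N'_\xi$, so Lemma \ref{sym} gives $b\models\bq^*\rest(f_\xi M_\xi)a'$. By (E), we can meet the requirement by composing $f_{\xi+1}$ with an automorphism fixing $(f_\xi M_\xi)a'$. At a limit step, $b$ realizes the restriction of $\bq^*$ to $\bigcup_{\zeta<\xi}f_\zeta M_\zeta$ by Lemma \ref{chain}, and we again use (E). Finally, Lemma \ref{chain} shows that $f^{-1}(b)$ realizes $q$.
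\end{proof}

\begin{thm}[Convergence]\label{conv}
Let $\seq{M_\xi,a_\xi,\bp_\xi:\xi<\kappa}$ be a tower and let $|B|<\kappa$. Then $a_\xi\models\bp_\xi\rest M_\xi B$ for all sufficiently large $\xi<\kappa$.
\end{thm}
\begin{proof}
Starting with $N^0_\xi=M_\xi$, we build towers $\seq{N^\alpha_\xi,a_\xi,\bp_\xi:\xi<\kappa}$ for $\alpha<\lambda^+$. At successor stages we apply Lemma \ref{enlarge}. At limit stages we put $N^\alpha_\xi=\bigcup_{\beta<\alpha}N^\beta_\xi$, which gives a tower by Lemma \ref{chain}.

Let $N^\alpha=\bigcup_\xi N^\alpha_\xi$. Whenever $\alpha$ is a successor, we can realize a prescribed type over $N^\alpha$ in $N^{\alpha+1}$. By stability and bookkeeping, we can therefore make $\bigcup_\alpha N^\alpha$ saturated. By Fact \ref{basic}(2), some $\sigma\in\Aut(\C/N^0)$ maps $B$ into some $N^\alpha$. Since $|B|<\kappa$, we have $\sigma B\subseteq N^\alpha_\xi$ for all large $\xi$. For these $\xi$, the element $a_\xi$ realizes $\bp_\xi\rest M_\xi\sigma(B)$. Now apply $\sigma^{-1}$, which fixes $a_\xi$, $M_\xi$ and $\bp_\xi$.
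\end{proof}

Locality lets us pass from small sets to models.

\begin{cor}\label{longconv}
Let $\seq{M_i:i<\lambda^+}$ be increasing, let $\bp$ be based on $M_0$, and let $a_i\in M_{i+1}$ realize $\bp\rest M_i$. For every model $N$, some $a_i$ realizes $\bp\rest N$.
\end{cor}
\begin{proof}
Otherwise, by stability, $\lambda^+$ of the $a_i$ realize one type $q\ne\bp\rest N$ over $N$. Choose a small $B\subseteq N$ with $q\rest B\ne\bp\rest B$, and an infinite regular $\kappa$ with $|B|<\kappa\le\lambda$. The first $\kappa$ of these indices give a tower that contradicts Theorem \ref{conv}.
\end{proof}

\begin{thm}\label{sl-thm}
Under Hypothesis \ref{hyp}, $\C$ is a superlimit model.
\end{thm}
\begin{proof}
Universality is part of Fact \ref{basic}. By Lemma \ref{lc}, there is a global type $\bq$ based on some $M_0$ with $\bq\rest M_0$ nonalgebraic. The chain given by Lemma \ref{long} has a saturated union that does not contain $b$. Thus a copy of $\C$ has a proper extension.

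Let $\mathcal M$ be the union of an increasing chain $\seq{\mathcal M_j:j<\delta}$ of saturated members of $\K_{\lambda^+}$, with $\delta<\lambda^{++}$ limit. We show that $\mathcal M$ is saturated. We may assume that $\mathcal M\le\C$ and that $\delta$ is a regular cardinal. The case $\delta=\lambda^+$ is clear, so suppose $\delta\le\lambda$.

Let $N\le\mathcal M$ have size $\lambda$ and let $p\in\oS(N)$. Choose a universal chain $\seq{N_j:j<\delta}$ with $N\cap\mathcal M_j\subseteq N_j\le\mathcal M_j$. Its union contains $N$, so by Lemma \ref{lc}, $p$ extends to a global type $\bp$ based on some $N_j$. Inside the saturated model $\mathcal M_j$, build a sequence as in Corollary \ref{longconv} with $M_0=N_j$. One of its terms realizes $\bp\rest N=p$.
\end{proof}

\section{Building a good $\lambda$-frame}\label{frame}

In this section we assume:

\begin{hypothesis}
Case (A) of Hypothesis \ref{hyp} holds.
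\end{hypothesis}

By Lemmas \ref{lc} and \ref{wf}, each $p\in\oS(M)$ now has a unique global extension $\hat p$ based on $M$. The remaining difficulty is that the axioms of a good frame concern all chains, whereas Lemma \ref{chain} concerns universal ones.

\begin{lem}\label{allchains}
Let $M$ be the union of an increasing chain of models $\seq{M_i:i<\delta}$ with $\delta<\lambda^+$ limit. Distinct types $p,q\in\oS(M)$ differ on some $M_i$.
\end{lem}
\begin{proof}
Let $a\models p$ and $a'\models q$, and choose a small $\bb$ from $M$ with $a\bb\not\equiv a'\bb$. We may assume that $\delta$ is a regular cardinal and, as the case $\delta=\lambda$ is clear, that $\delta<\lambda$. Let $\kappa=(\delta+|\bb|)^+\le\lambda$.

Write $M$ as the union of a universal chain of length $\kappa$, and realize in $M$ the restrictions of $p$ and $q$ to its members. This gives $a_\xi,a'_\xi\in M$ for $\xi<\kappa$ such that, for every sequence $\bc$ from $M$ of length less than $\kappa$,
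\begin{equation}\label{avg}
a_\xi\bc\equiv a\bc\quad\text{and}\quad a'_\xi\bc\equiv a'\bc\qquad\text{for all large }\xi.
\end{equation}
As $\delta<\kappa$, we may pass to a subsequence and assume that all $a_\xi,a'_\xi$ lie in one $M_i$.

Write $M_i$ as the union of a continuous universal chain $\seq{L_\xi:\xi<\kappa}$. For club many $\xi$, the model $L_\xi$ contains $a_\eta,a'_\eta$ for all $\eta<\xi$. By Lemma \ref{lc} and Fodor's lemma, there are $\zeta<\kappa$ and a stationary subset $S$ of this club, above $\zeta$, such that for $\xi\in S$ the types $\tp(a_\xi/L_\xi)$ and $\tp(a'_\xi/L_\xi)$ extend to global types $\bp_\xi$ and $\bp'_\xi$ based on $L_\zeta$. Thus $\seq{L_\xi,a_\xi,\bp_\xi:\xi\in S}$ and $\seq{L_\xi,a'_\xi,\bp'_\xi:\xi\in S}$ are towers.

Choose $\bc$ in $L_{\zeta+1}$ with $\bc\equiv_{L_\zeta}\bb$. By Theorem \ref{conv}, for large $\xi\in S$ we have $a_\xi\models\bp_\xi\rest\bb\bc$, so $a_\xi\bb\equiv a_\xi\bc$ by $L_\zeta$-invariance. Likewise $a'_\xi\bb\equiv a'_\xi\bc$. Now (\ref{avg}) gives $a\bc\equiv a\bb\not\equiv a'\bb\equiv a'\bc$. So $p$ and $q$ differ on $M_i$.
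\end{proof}

\begin{thm}\label{frame-thm}
For $M\le N$ and nonalgebraic $p\in\oS(N)$, declare that $p$ does not fork over $M$ if $\hat p$ is based on $M$. This defines a type-full $\goodp$ $\lambda$-frame on $\K$.
\end{thm}
\begin{proof}
Invariance and monotonicity are clear. By Lemma \ref{wf}, $p$ does not fork over $M$ exactly when $\hat p=\widehat{p\rest M}$. This gives transitivity and the existence and uniqueness of nonforking extensions. Symmetry follows from Lemma \ref{sym} and (E).

Let $p_i\in\oS(M_i)$, for $i<\delta$, be an increasing sequence of nonalgebraic types. For $i<j$, either $\hat p_j=\hat p_i$ or $\hat p_j\prec\hat p_i$. By well-foundedness, $\hat p_i$ is eventually equal to a fixed $\bq$. The restriction of $\bq$ to $\bigcup_iM_i$ is a nonalgebraic common extension of the $p_i$. It does not fork over any $M_i$ with $\hat p_i=\bq$, and it is the only common extension by Lemma \ref{allchains}. This proves continuity and local character.

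Finally, suppose $M_i,N_i,p,a_{i+1}$ witness that the frame is not $\goodp$. Embed $\bigcup_iN_i$ into $\C$. By Corollary \ref{longconv}, some $a_{i+1}$ realizes $\hat p\rest N_0$. This type does not fork over $M_0$, a contradiction.
\end{proof}

\section{Limits of the main theorem}\label{examples}

We now prove Theorem \ref{limits}. Fix an infinite cardinal $\lambda$. Both examples use a device that stores bits of information in a model. The bits indexed within a model of size $\lambda$ can be changed at will by isomorphisms, but a submodel determines all the bits indexed outside it.

\subsection{Blocks}

Let $\F$ be the field with two elements, let $\F^{(X)}$ be the group of finitely supported functions from $X$ to $\F$, and let $1_x$ be its standard generators. Put $V=\F^{(\lambda)}$, and let $|v|\in\F$ be the sum of the values of $v\in V$. A \emph{torsor} for a group is a set on which it acts simply transitively.

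\begin{defin}
A \emph{block over $U$} consists of $\F^{(U)}$-torsors $F_\alpha$ $(\alpha<\lambda)$, $V$-torsors $C_u$ $(u\in U)$, and pairings $F_\alpha\times C_u\to\F$ satisfying
\[ \seq{f+w,c+v}=\seq{f,c}+w(u)+v(\alpha). \]
We require that it have a \emph{section}: a choice of elements $f_\alpha\in F_\alpha$ and $c_u\in C_u$ all of whose pairings vanish.
\end{defin}

A section identifies each torsor with its group. So between two blocks over $U$ with chosen sections there is a unique section-preserving isomorphism over $U$. Given one section, the others are $f_\alpha+m(\alpha,\cdot)$, $c_u+m(\cdot,u)$, where $m:\lambda\times U\to\F$ has finitely supported rows and columns. We need two consequences.
\begin{itemize}
\item[(B1)] Finitely many elements of distinct torsors belong to a common section, provided that their pairings vanish. Indeed, they prescribe finitely many compatible rows and columns of $m$, and we set the other entries to zero.
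\item[(B2)] Let $D\subseteq U$ have size at most $\lambda$, and let $u\mapsto\alpha_u$ inject $D$ into $\lambda$. Replacing $c_u$ by $c_u+1_{\alpha_u}$ and $f_{\alpha_u}$ by $f_{\alpha_u}+1_u$, for all $u\in D$, gives another section. We call this \emph{switching at $D$}. The $\alpha_u$ can be chosen to avoid any finite set.
\end{itemize}

A block $\B$ over $U$ is a \emph{sub-block} of a block $\B'$ over $U'\supseteq U$ if they have the same $C_u$ for $u\in U$, each $F_\alpha$ is an $\F^{(U)}$-orbit in $F'_\alpha$, and the operations agree. It is \emph{strong} if for each $u\in U'\setminus U$, some element of $C'_u$ pairs to zero with every element of $\bigcup_\alpha F_\alpha$. This element is unique, and we denote it by $c^{\B}_u$.

A sub-block is strong if and only if one of its sections extends to $\B'$. In that case every section extends, in exactly one way, by the elements $c^{\B}_u$. Conversely, a section of $\B'$ whose elements $f_\alpha$ lie in $\B$ restricts to a section of $\B$. It follows, by extending a section of the smallest block involved, that strong sub-blocks satisfy transitivity, coherence and the chain axioms of an AEC. Moreover:
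\begin{itemize}
\item[(B3)] If $\B$ is strong in $\B'$ and $\B'$ is strong in $\B''$, then $c^{\B}_u=c^{\B'}_u$ for all $u\in U''\setminus U'$.
\end{itemize}

\subsection{A class with no model of size $\lambda^{+3}$}

A member $M$ of $\K_\lambda$ is given by the following data.
\begin{itemize}
\item A set $P=P^M$ of $\lambda$ \emph{points}, and the set $[P]^3$ of \emph{triples}.
\item For each $x\in P$, a block over $\{u\in[P]^3:x\in u\}$, with torsors $F_{x,\alpha}$ and $C_{x,u}$. For a triple $u$, we put $C_u=\prod_{x\in u}C_{x,u}$, a torsor for $V^u$.
\item For each triple $u$ and each pair $\{x,y\}\subseteq u$, a function $\varepsilon_{xy}:C_u\to\F$ with $\varepsilon_{xy}(c+\bar v)=\varepsilon_{xy}(c)+|v_x|+|v_y|$. For $u=\{x,y,z\}$ we require
\begin{equation}\label{odd}
\varepsilon_{xy}+\varepsilon_{yz}+\varepsilon_{xz}=1.
\end{equation}
\end{itemize}
The universe of $M$ is the disjoint union of $P$, $[P]^3$, the sets $F_{x,\alpha}$ and the sets $C_u$. The factors $C_{x,u}$ are \emph{not} included; they are recovered as quotients of $C_u$. The vocabulary has size $\lambda$. It names the sorts, including $\bigcup_xF_{x,\alpha}$ for each $\alpha$, membership of points in triples, the projections to $x$ and to $u$, the actions of the standard generators, the pairings and $\varepsilon$.

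Let $M\le N$ mean that $M$ is a substructure of $N$, that each block of $M$ is strong in the corresponding block of $N$, and that the following holds. Here $c^M_{x,u}\in C_{x,u}$ is the element singled out by the block of $M$ at $x$.
\begin{itemize}
\item[$(*)$] If $u\not\subseteq P^M$, $x,y\in u\cap P^M$ are distinct, and $c\in C_u$ has coordinates $c^M_{x,u}$ and $c^M_{y,u}$ at $x$ and $y$, then $\varepsilon_{xy}(c)=0$.
\end{itemize}
By the properties of strong sub-blocks, and by (B3) for $(*)$, this is a coherent partial order satisfying the chain axioms for chains of length less than $\lambda^+$. By \cite[II.1.23]{Sh09}, the directed unions of members of $\K_\lambda$ form an AEC $\K$ with $\LS(\K)=\lambda$ and with this $\K_\lambda$.

Every $M\in\K_\lambda$ has an extension on any prescribed set of $\lambda$ points containing $P^M$. To construct it, extend the old blocks with their sections, add new blocks, and define $\varepsilon$ at the section element of each new $C_u$. Condition $(*)$ constrains at most one of the three values, so (\ref{odd}) can be met. The same construction shows that $\K_\lambda\ne\emptyset$.

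\begin{lem}\label{iso}
Let $M\le N,N'$ in $\K_\lambda$, or let $M$ be empty. Every bijection $\rho:P^N\to P^{N'}$ fixing $P^M$ extends to an isomorphism $N\cong N'$ over $M$.

Suppose in addition that finitely many elements $e_k\in N$ are given, lying in distinct sets of the form $F_{x,\alpha}$ with $x\notin P^M$ or $C_u$ with $u\not\subseteq P^M$. Let $e'_k$ lie in the sets of $N'$ that correspond under $\rho$. If $e_k\mapsto e'_k$ preserves the values of $\varepsilon$, the pairings among these elements, and their pairings with elements of $M$, then the isomorphism can be chosen to send $e_k$ to $e'_k$.
\end{lem}
\begin{proof}
Identify the points of $N$ and $N'$ by $\rho$. Fix sections of the blocks of $M$ and extend them to $N$ and $N'$. For $x\notin P^M$, choose a section at $x$ in $N$. Since pairings are preserved, (B1) gives a section at $x$ in $N'$ from which the $e'_k$ (or their $x$-coordinates) differ by the same vectors as the $e_k$ do in $N$. For $x\in P^M$ this agreement is automatic, since the vector in question is $\alpha\mapsto\seq{f_{x,\alpha},e_k}$.

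For each triple $u$, let $d_u(xy)$ be the difference between the values of $\varepsilon_{xy}$ at the section elements of $C_u$ in $N$ and in $N'$. The three differences sum to zero by (\ref{odd}). We have $d_u(xy)=0$ when $x,y\in P^M$, and $d_u=0$ when $C_u$ contains some $e_k$.

If $d_u=0$, put $D_u=\emptyset$. Otherwise write $u=\{x,y,z\}$ with $d_u(xy)=d_u(xz)=1$. Put $D_u=\{x\}$ if $x\notin P^M$, and $D_u=\{y,z\}$ if $x\in P^M$. In every case $D_u\cap P^M=\emptyset$. For each $x\notin P^M$, switch the section of $N'$ at $\{u:x\in D_u\}$, avoiding the finitely many $\alpha$ for which $F_{x,\alpha}$ contains some $e_k$. All the differences now vanish, and the section-preserving map is the required isomorphism.
\end{proof}

\begin{thm}\label{bound-thm}
This class $\K$ is very nicely stable in $\lambda$ and categorical in $\lambda$ and $\lambda^+$. Types of finite tuples over members of $\K_\lambda$ are determined by their finite restrictions. There is no model of size $\lambda^{+3}$.
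\end{thm}
\begin{proof}
Lemma \ref{iso} gives categoricity in $\lambda$. It also shows that any two extensions of $M$ with $\lambda$ new points are isomorphic over $M$. Every extension of $M$ in $\K_\lambda$ is contained in one of these, so they are universal over $M$. Amalgamation and stability follow. Every model of size $\lambda^+$ is then the union of a universal chain of length $\lambda^+$, so it is saturated.

\underline{Locality}: Let $M\le\C$ have size $\lambda$, and let $\ba,\ba'$ be finite tuples with the same type over each finite subset of $M$. Fix sections of the blocks of $M$, with elements $f_{x,\alpha}$. Let $X(\ba)$ be the finite set consisting of:
\begin{itemize}
\item the points $x$ such that $\ba$ contains $x$ or meets some $F_{x,\alpha}$;
\item the members of the triples $u$ such that $\ba$ contains $u$ or meets $C_u$;
\item the members of the triples in the support of $f-f'$, where $f\in F_{x,\alpha}$ occurs in $\ba$, and $f'\in F_{x,\alpha}$ either occurs in $\ba$ or is the fixed element $f_{x,\alpha}\in M$.
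\end{itemize}
Define $X(\ba')$ in the same way. Let $A\subseteq M$ consist of the entries of $\ba\ba'$ that lie in $M$, the points of $X(\ba)\cup X(\ba')$ that lie in $M$, and those $f_{x,\alpha}$ that share a torsor with, or pair to $1$ with, an entry of $\ba\ba'$. The set $A$ is finite, since the sections of $M$ extend to any larger member of $\K_\lambda$.

Take $\sigma\in\Aut(\C/A)$ with $\sigma\ba=\ba'$. It maps $X(\ba)$ onto $X(\ba')$, fixing the points in $M$ and sending points outside $M$ to points outside $M$. Let $N\ge M$ be a model containing $\ba\ba'$. Some permutation $\rho$ of $P^N$ fixes $P^M$ and agrees with $\sigma$ on $X(\ba)$. Choose one entry $e_k$ of $\ba$ from each set allowed in Lemma \ref{iso} that $\ba$ meets, and put $e'_k=\sigma e_k$. By the choice of $A$, pairings with elements of $M$ are preserved. The lemma gives an automorphism of $N$ over $M$ that agrees with $\sigma$ on $A$, on $X(\ba)$ and on the $e_k$. These determine the image of every entry of $\ba$, so $\ba\equiv_M\ba'$.

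\underline{No large models}: Suppose $N\in\K$ has size $\lambda^{+3}$, so that it has $\lambda^{+3}$ points. For each point $x$ choose $M_x\le N$ of size $\lambda$ containing $x$. For each pair $\{x,y\}$ choose $M_{xy}\le N$ of size $\lambda$ containing $M_x\cup M_y$. We use Kuratowski's free set argument \cite{Ku51}. Take disjoint sets of points $X,Y$ of sizes $\lambda^+$ and $\lambda^{++}$. Choose a point $z$ outside every $M_{xy}$ with $x\in X$ and $y\in Y$. Then choose $y\in Y$ outside every $M_{xz}$ with $x\in X$, and finally $x\in X$ outside $M_{yz}$.

Put $u=\{x,y,z\}$, and work in a submodel of size $\lambda$ containing $M_{xy}$, $M_{yz}$ and $M_{xz}$. Let $c=(c^{M_t}_{t,u})_{t\in u}\in C_u$. By (B3), the coordinates of $c$ at $x$ and $y$ are those singled out by $M_{xy}$. So $\varepsilon_{xy}(c)=0$ by $(*)$. The same holds for the other two pairs, contradicting (\ref{odd}).
\end{proof}

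\subsection{Failure without locality}

Assume $\lambda^{\aleph_0}=\lambda$. Let $\mathfrak A$ be the AEC of algebras of size at least $\lambda$ with unary operations $g_n$ $(n<\omega)$, ordered by the subalgebra relation. It has disjoint amalgamation, joint embedding and no maximal models. Its orbital types are quantifier-free types, so it is $(<\aleph_0,\lambda)$-local. An element generates a countable subalgebra, so there are at most $\lambda^{\aleph_0}=\lambda$ types over an algebra of size $\lambda$. We use a block to make this class categorical.

For a set $P$ of size at least $\lambda$, consider structures consisting of $P$, the set $U=P\times\omega\times P$ with its coordinate maps, a block over $U$, and a function $\pi:\bigcup_uC_u\to\F$ with $\pi(c+v)=\pi(c)+|v|$. The sorts $F_\alpha$ and the elements of $\omega$ are named in the vocabulary. A section $s$ of such a structure $M$ is \emph{admissible} if the rule
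\[ g_n(x)=y\iff\pi(c_{(x,n,y)})=1 \]
defines an algebra $M[s]$ on $P$. Let $\K'$ consist of the structures that have an admissible section. Let $M\le N$ mean that $M$ is a substructure of $N$ and some admissible section $s$ of $M$ extends to an admissible section of $N$. We denote the extension by $s$ too. Then $M[s]$ is a subalgebra of $N[s]$.

Equivalently, the block of $M$ is strong in that of $N$, and the triples $u\notin U^M$ with $\pi(c^M_u)=1$ are exactly the triples $(x,n,g_n(x))$ for some functions $g_n:P^N\setminus P^M\to P^N$. This condition does not mention $s$. So if $M\le N$, then \emph{every} admissible section of $M$ extends admissibly, which gives transitivity.

For coherence, let $M\subseteq M'$ with $M,M'\le N$, and let $s$ be admissible for $M$. Its extension to $N$ restricts to a section of $M'$. The equivalent condition for $M'\le N$ shows that $P^{M'}$ is closed under the operations of $N[s]$, so this restriction is admissible. The chain axioms follow by extending an admissible section of the first model, and the L\"owenheim--Skolem axiom by taking subalgebras. Thus $\K'$ is an AEC with $\LS(\K')=\lambda$.

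Each $A\in\mathfrak A$ determines a structure $H(A)\in\K'$ with a distinguished section that gives back $A$, and each embedding $\sigma$ of algebras induces a $\K'$-embedding $H(\sigma)$. Up to isomorphism over $H(A)$, the extensions of $H(A)$ are the structures $H(B)$ with $B\supseteq A$. A $\K'$-embedding $H(B)\to H(B')$ that fixes the distinguished elements $f_\alpha$ preserves the whole section, so it has the form $H(\sigma)$.

\begin{thm}\label{nonlocal-thm}
Both $\mathfrak A$ and $\K'$ are very nicely stable in $\lambda$, and neither has a superlimit in $\lambda^+$. The class $\K'$ is categorical in $\lambda$ and has no good $\lambda$-frame.
\end{thm}
\begin{proof}
We have seen that $\mathfrak A$ is very nicely stable. Amalgamation and the existence of proper and of universal extensions pass to $\K'$ through $H$. When $|P|=\lambda$, switching can change the values $\pi(c_u)$ on any subset of $U$, so every algebra on $P$ has the form $M[s]$. Hence $\K'$ is categorical, and very nicely stable, in $\lambda$.

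In either class, a superlimit in $\lambda^+$ would be saturated: form a chain of length $\lambda^+$ of its copies, with a saturated model between any two consecutive ones. However, the union of a strictly increasing $\omega$-chain in $\lambda^+$ is never saturated. To see this, write the chain as $\seq{A_n:n<\omega}$ or $\seq{H(A_n):n<\omega}$, and pick $b_n\in A_{n+1}\setminus A_n$. No $x\in\bigcup_nA_n$ satisfies $g_n(x)=b_n$ for all $n$. So the union omits the type of a new point with this property, over any submodel of size $\lambda$ given by a subalgebra containing the $b_n$. Thus there is no superlimit.

Finally, suppose $\K'$ has a good $\lambda$-frame. Let $\seq{A_n:n<\omega}$ be an increasing chain of algebras of size $\lambda$ in which all operations are the identity and each $A_{n+1}\setminus A_n$ is infinite. Choose $b_n\in A_{n+1}\setminus A_n$. Let $A=\bigcup_nA_n$, and let $B=A\cup\{x\}$ with $g_n(x)=b_n$. Some $a\in H(B)\setminus H(A)$ has a basic type $p$ over $H(A)$, and $p$ does not fork over some $H(A_n)$.

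Take an automorphism $\sigma$ of $A$ that fixes $A_n$ and moves $b_n$. By invariance and uniqueness, $H(\sigma)$ fixes $p$. So $H(\sigma)$ extends to an embedding of $H(B)$ into some $H(B')$, with $B\subseteq B'$, that fixes $a$. This embedding is $H(\sigma')$ for some $\sigma':B\to B'$ extending $\sigma$. The element $a$ is either $x$, a triple $u$ involving $x$, a member of $C_u$ for such a $u$, or $f_\alpha+w$ with such a $u$ in the support of $w$. In each case, fixing $a$ forces $\sigma'(x)\in B$, and hence $\sigma'(x)=x$. Then $\sigma(b_n)=\sigma'(g_n(x))=g_n(x)=b_n$, a contradiction.
\end{proof}

\end{document}
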